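# A short proof of the convergence theorems for jump-penalized least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boysen, Kempe, Liebscher, Munk and Wittich proved consistency and rates of convergence for the jump-penalized least squares estimator in the $L^2$, Hausdorff, Skorokhod and uniform metrics. We give a short, self-contained proof of their Theorems 1–4, with the same hypotheses and the same constant in the penalty condition. The main tool is a deterministic stability inequality, proved by factoring a difference of squares. It gives $L^2$ consistency, the adaptive rates and the correct number of jumps. Skorokhod consistency follows from considering the shortest plateau of the estimator.

## 1. The theorem

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2([0,1))$. Intervals have the form $[a,b)\subset[0,1)$ with $a<b$, and $\mu_I h$ is the mean of $h$ on the interval $I$.

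Let $S$ be the space of right-continuous step functions with finitely many jumps. For $g\in S$, let $J(g)$ be its set of jumps. Its *breakpoints* are the points of $J(g)\cup\{0,1\}$, and its *plateaus* are its maximal intervals of constancy. Let $N(g)=\#J(g)+1$ be the number of plateaus and $\ell(g)$ the length of a shortest one. Put
$$E_\gamma(g,f)=\|g-f\|^2+\gamma N(g).$$
This is the Potts functional of [1] plus the constant $\gamma$, so it has the same minimizers.

**The model.** Let $S_n\subset S$ consist of the functions constant on each cell $[(i-1)/n,i/n)$. For $f\in L^2$, let $\bar f_n\in S_n$ be obtained by averaging $f$ over each cell. We observe
$$y_n=\bar f_n+\xi_n .$$
For each $n$, the cell values $\xi^n_1,\dots,\xi^n_n$ of $\xi_n\in S_n$ are independent. For a fixed $\beta>0$, they satisfy $\mathbb E\exp(\tau\xi_i^n)\le \exp(\beta\tau^2)$ for all real $\tau$.

The estimator $\hat f_n$ is any minimizer of $E_{\gamma_n}(\cdot,y_n)$ over $S_n$. The penalties $\gamma_n>0$ may be random. We use the two conditions of [1], each required to hold almost surely:

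- **(H1)** $\gamma_n\to0$ and $n\gamma_n/\log n\to\infty$.
- **(H2)** $\gamma_n\to0$, and $\gamma_n\ge(1+\delta)12\beta\log n/n$ for some $\delta>0$ and all large $n$.

**Spaces and metrics.** Put $\Delta_k(f)=\inf\{\|g-f\|:g\in S,\ \#J(g)\le k\}$. For $\alpha>0$, let $\mathcal A^\alpha$ be the set of bounded $f$ with $\sup_{k\ge1}k^\alpha\Delta_k(f)<\infty$. Let $\rho_H$ be the Hausdorff distance, with $\rho_H(\varnothing,\varnothing)=0$ and with value $1$ if exactly one set is empty.

Let $D$ be the space of càdlàg functions on $[0,1]$ that are left-continuous at $1$. We regard $S$ as a subspace of $D$. The Skorokhod metric is
$$\rho_S(h,g)=\inf_\lambda\max\{L(\lambda),\|h\circ\lambda-g\|_\infty\},\qquad L(\lambda)=\sup_{s\ne t}\Big|\log\frac{\lambda(t)-\lambda(s)}{t-s}\Big|,$$
where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$.

**Theorem** ([1], Theorems 1–4).

**(a)** *If $f\in\mathcal A^\alpha$ and (H2) holds, then $\|\hat f_n-f\|=O(\gamma_n^{\alpha/(2\alpha+1)})$ a.s.*

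**(b)** *If $f\in L^2$ and (H1) holds, then $\|\hat f_n-f\|\to0$ a.s.*

**(c)** *Let $f\in L^2$ and $\gamma_n\to\gamma>0$ a.s. If $E_\gamma(\cdot,f)$ has a unique minimizer $f_\gamma$ in $S$, then a.s. $\hat f_n\to f_\gamma$ in $L^2$ and in $\rho_S$.*

**(d)** *If $f\in S$ and (H1) holds, then a.s. $\#J(\hat f_n)=\#J(f)$ for all large $n$. Moreover, each of*
$$\|\hat f_n-f\|^2,\qquad \rho_H(J(\hat f_n),J(f)),\qquad \rho_S(\hat f_n,f)^2$$
*is $O(\log n/n)$ a.s. and is $O_{\mathbb P}(1/n)$.*

**(e)** *If $f\in D$ and (H1) holds, then $\rho_S(\hat f_n,f)\to0$ a.s. If $f$ is also continuous, then $\|\hat f_n-f\|_\infty\to0$ a.s.*

In the numbering of [1], part (a) is Theorem 2, (b) is 1(ii), (c) is 1(i) and 4(i), (d) is 1(iii), 3 and 4(iii), and (e) is 4(ii). As in the statements and proofs of [1], the design is equidistant. We do not treat Theorem 5 of [1], which applies (d) to a particular tuning rule.

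## 2. Previous proofs and what is new

The only complete proof I know is in [1] together with its companion paper [2]. Parts of the theorem have close relatives elsewhere.

- Donoho and Johnstone [8] and Donoho [7] compare the squared error plus penalty of an estimator with its ideal value, for Gaussian noise and a sufficiently large penalty. Lemma 1 below follows this idea.
- Related oracle inequalities are due to van de Geer [12], Birgé and Massart [4], and Fan and Guan [9]. As noted in [1], the method of [12] gives (a) with a larger constant in (H2).
- Demaret, Friedrich, Liebscher and Winkler [6] extend $L^2$ consistency and rates to more general partitions. Li, Guo and Munk [11] obtain rates on approximation spaces for multiscale estimators.
- For step functions, the rates in probability go back to Hinkley [10] and Yao and Au [15]. Wang, Yu and Rinaldo [14] prove nonasymptotic localization by a four-step case analysis of the plateaus. See also Verzelen, Fromont, Lerasle and Reynaud-Bouret [13]. These last two papers allow the signal to vary with $n$, which we do not attempt.

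**What is new is the proof.** It rests on two observations.

1. If the noise has multiresolution norm $\theta\sqrt\gamma$ with $\theta<1$, then the estimator minimizes the *noiseless* functional up to the factor $\big(\frac{1+\theta}{1-\theta}\big)^2$ (Lemma 1). This factor stays bounded under (H2) and tends to $1$ under (H1). So one inequality serves for (a)–(d), including the exact jump count.
2. For càdlàg $f$ under (H1), even the shortest plateau of the estimator is much longer than $\gamma_n$ (Lemma 3). This allows an explicit Skorokhod time change.

| Part | Proof in [1, 2] | Proof here |
|---|---|---|
| (a) | Best grid approximants, noise projections, two tuned Young inequalities | Substitution in Lemma 1 |
| (b) | Epiconvergence, and compactness of the set of all regressograms of $f$ | Lemma 1 and density of $S$ |
| (c) | The same tools | Lemma 1, a subsequence, Fatou's lemma |
| (d) | Part (e), then seven steps using local optimality | Lemma 1 with $g=f$, then a bound on the $L^2$ error alone |
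| (e) | A compactness criterion in $D$, three classes of intervals, a merging procedure | Lemma 3 and one time change |

The earlier proof of (a) was already fairly short, and ours starts from the same basic inequality and noise bound. The largest savings are in (b)–(e). In particular, Theorem 1 of [1] no longer depends on epiconvergence or on Skorokhod convergence.

We use no lemma of [1] or [2] without proof. Besides elementary probability and integration, we need only three standard facts: $S$ is dense in $L^2$; $\bar f_n\to f$ in $L^2$; and every $f\in D$ is a uniform limit of functions in $S$ [3, §14].

## 3. The stability inequality

We measure noise in the multiresolution norm (compare [5])
$$\|e\|_*=\sup_I\frac{|\int_I e|}{\sqrt{|I|}}=\sup_I\sqrt{|I|}\,|\mu_Ie|.$$
If $h\in S$ takes the value $h_I$ on its plateau $I$, then Cauchy–Schwarz gives
$$|\langle e,h\rangle|\le\|e\|_*\sum_I|h_I|\sqrt{|I|}\le\|e\|_*\sqrt{N(h)}\,\|h\|.\tag{1}$$

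**Lemma 1.** *Let $f,y\in L^2$ and $\gamma>0$, and suppose that $\theta=\|y-f\|_*/\sqrt\gamma<1$. If $u$ minimizes $E_\gamma(\cdot,y)$ over $S$, then*
$$E_\gamma(u,f)\le\Big(\frac{1+\theta}{1-\theta}\Big)^2E_\gamma(g,f)\qquad\text{for all }g\in S.$$

*Proof.* Put $A=\sqrt{E_\gamma(u,f)}$, $B=\sqrt{E_\gamma(g,f)}$ and $h=u-g$. Expanding the squares in $E_\gamma(u,y)\le E_\gamma(g,y)$ gives the basic inequality
$$A^2-B^2\le2\langle y-f,h\rangle.\tag{2}$$
By (1),
$$A^2-B^2\le2\theta\sqrt{\gamma N(h)}\,\|h\|\le\theta\big(\|h\|^2+\gamma N(h)\big)\le\theta(A+B)^2 .$$
The last step uses $\|h\|^2\le\|u-f\|^2+\|g-f\|^2+2AB$ and $N(h)\le N(u)+N(g)$. Dividing by $A+B>0$ gives $A-B\le\theta(A+B)$, which is the claim. ∎

## 4. The grid and the noise

Put $e_n=y_n-f$. The next lemma lets us apply Lemma 1 to $\hat f_n$. Its bound on $\xi_n$ is the union bound of [1, 2], and averaging over shifts of a grid is a standard device.

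**Lemma 2.**

(i) *The estimator $\hat f_n$ minimizes $E_{\gamma_n}(\cdot,y_n)$ over all of $S$.*

(ii) *Almost surely, $\limsup_n n\|\xi_n\|_*^2/\log n\le12\beta$. If $f$ is bounded, the same holds with $e_n$ in place of $\xi_n$.*

*Proof.* (i) For $g\in S$ and $v\in[0,1)$, let $g^v\in S_n$ take the value $g((i-1+v)/n)$ on the $i$th cell. Then $N(g^v)\le N(g)$. Since $y_n$ is constant on cells,
$$\int_0^1\|g^v-y_n\|^2\,dv=\|g-y_n\|^2 .$$
So some $g^v$ does at least as well as $g$.

(ii) For any interval $I$, we have $\int_I\xi_n=\sum_iw_i\xi_i^n$ with $0\le w_i\le1/n$ and $\sum_i w_i=|I|$. Thus $\sum_iw_i^2\le|I|/n$, and Chernoff's bound gives
$$\mathbb P\Big(\Big|\int_I\xi_n\Big|\ge z\Big)\le2\exp\Big(-\frac{nz^2}{4\beta|I|}\Big),\qquad z>0.\tag{3}$$
Let $M_n$ be the maximum of $|\int_I\xi_n|/\sqrt{|I|}$ over the at most $n^2$ intervals with endpoints on the grid. Then
$$\mathbb P(nM_n^2\ge c\log n)\le2n^{2-c/(4\beta)},$$
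which is summable for $c>12\beta$.

For an arbitrary interval $I$, the function $(\mathbf 1_I)^v$ is the indicator of a set $I_v$ that is empty or a grid interval, and $\int_0^1|I_v|\,dv=|I|$. By Jensen's inequality,
$$\Big|\int_I\xi_n\Big|=\Big|\int_0^1\Big(\int_{I_v}\xi_n\Big)dv\Big|\le M_n\int_0^1\sqrt{|I_v|}\,dv\le M_n\sqrt{|I|}.$$
So $\|\xi_n\|_*=M_n$, and Borel–Cantelli proves the first claim.

Finally, $\bar f_n-f$ has integral zero on every cell. For bounded $f$ it follows that
$$\Big|\int_I(\bar f_n-f)\Big|\le2\|f\|_\infty\min\{|I|,2/n\}.\tag{4}$$
Hence $\|e_n-\xi_n\|_*=O(n^{-1/2})$, which proves the second claim. ∎

From now on, fix an outcome for which Lemma 2(ii) and the relevant hypothesis on $\gamma_n$ hold. Probability reappears only in the last step of Section 6.

We also record a bound on time changes. Let $g\in S$ and $0\le s\le\ell(g)/4$. Suppose that $\lambda$ fixes $0$ and $1$, moves each breakpoint of $g$ by at most $s$, and is linear between these breakpoints. Its slopes differ from $1$ by at most $2s/\ell(g)\le1/2$. So it is an increasing homeomorphism, and
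$$L(\lambda)\le4s/\ell(g).\tag{5}$$

## 5. Rates and consistency: parts (a), (b) and (c)

**Proof of (a).** By (H2) and Lemma 2, $\limsup_n\|e_n\|_*/\sqrt{\gamma_n}<1$. So Lemma 1 gives a constant $C$ such that, for all large $n$ and all $k\ge1$,
$$\|\hat f_n-f\|^2\le C\big(\Delta_k(f)^2+\gamma_n(k+1)\big).$$
Take $k=\lceil\gamma_n^{-1/(2\alpha+1)}\rceil$. ∎

For (b) and (c), let $\gamma=\lim_n\gamma_n\ge0$. Apply Lemma 1 with $\bar f_n$ in place of $f$, so that $\theta=\|\xi_n\|_*/\sqrt{\gamma_n}\to0$. For any $h\in S$, replacing $\bar f_n$ by $f$ changes $\sqrt{E_{\gamma_n}(h,\bar f_n)}$ by at most $\|\bar f_n-f\|$, which tends to zero. Therefore
$$\limsup_nE_{\gamma_n}(\hat f_n,f)\le\inf_{g\in S}E_\gamma(g,f).\tag{6}$$

**Proof of (b).** Here $\gamma=0$, and the right side of (6) vanishes because $S$ is dense in $L^2$. ∎

**Proof of (c).** By (6), $N(\hat f_n)$ and $\|\hat f_n\|$ are bounded. Given any subsequence, pass to a further one along which $N(\hat f_n)=K$ is constant and the ordered breakpoints converge. On each plateau whose length has a positive limit, the values are bounded, so we may assume that they converge too.

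Then $\hat f_n\to h$ almost everywhere for some $h\in S$ with $N(h)\le K$. This inequality is strict if a plateau shrinks to a point. Fatou's lemma and (6) give
$$E_\gamma(h,f)\le\|h-f\|^2+\gamma K\le E_\gamma(f_\gamma,f).$$
Hence $h=f_\gamma$ and $N(h)=K$. So the breakpoints and values of $\hat f_n$ converge to those of $f_\gamma$. This implies convergence in $L^2$ and, by (5), in $\rho_S$. Since the original subsequence was arbitrary, the whole sequence converges. ∎

## 6. Step functions: part (d)

Let $f$ have breakpoints $0=t_0<\dots<t_K=1$ and successive values $a_1,\dots,a_K$. Write $u=\hat f_n$ and $r=\|u-f\|$. In this section, $C$ denotes constants that depend only on $f$.

**The number of jumps.** By (H1) and Lemma 2, $\|e_n\|_*/\sqrt{\gamma_n}\to0$. Lemma 1 with $g=f$ gives
$$r^2+\gamma_nN(u)\le(1+o(1))\gamma_nK.$$
Thus $r\to0$. Since $N(u)$ is an integer, $N(u)\le K$ for all large $n$.

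Let $0<j<K$ and $0<d\le\ell(f)$. If $u$ is constant on $(t_j-d,t_j+d)$, then $r^2\ge d(a_{j+1}-a_j)^2/2$. So for large $n$, the function $u$ has a jump within $Cr^2$ of each jump of $f$. These jumps of $u$ are distinct because $r\to0$. Hence $N(u)=K$.

**Reduction to the $L^2$ error.** Let $\hat t_j$ and $\hat a_j$ be the breakpoints and values of $u$. For large $n$, corresponding plateaus of $u$ and $f$ overlap in length at least $\ell(f)/2$, so $r^2\ge(\hat a_j-a_j)^2\ell(f)/2$. Thus, for large $n$,
$$r\le1,\qquad|\hat t_j-t_j|\le Cr^2,\qquad|\hat a_j-a_j|\le Cr.\tag{7}$$
This gives $\rho_H(J(u),J(f))\le Cr^2$ and, by (5), $\rho_S(u,f)\le Cr$. It remains to bound $r$.

**The almost sure rate.** Since $N(u)=N(f)$, the penalties cancel in (2) with $g=f$. By (1),
$$r^2\le2\langle e_n,u-f\rangle\le2\sqrt{2K}\,\|e_n\|_*\,r.\tag{8}$$
Lemma 2 now gives $r^2=O(\log n/n)$.

**The rate in probability.** We use the classical idea of a random walk with negative drift [10, 15]. Changing first the values of $f$ and then its breakpoints gives the identity
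$$\langle e_n,u-f\rangle=\sum_{j=1}^K(\hat a_j-a_j)\int_{t_{j-1}}^{t_j}e_n+\sum_{j=1}^{K-1}(\hat a_j-\hat a_{j+1})\int_{t_j}^{\hat t_j}e_n.$$
For $\eta>0$, put
$$V_n=\sum_{j=1}^K\Big|\int_{t_{j-1}}^{t_j}e_n\Big|,\qquad W_n=\max_{j,x}\Big(\Big|\int_{t_j}^xe_n\Big|-\eta|x-t_j|\Big)\ge0,$$
where the maximum is over $0\le j\le K$ and $x\in\{0,1/n,\dots,1\}$. The identity, together with (7) and (8), yields
$$r^2\le C_1(rV_n+W_n+\eta r^2),$$
with $C_1$ depending only on $f$. Choose $\eta=1/(2C_1)$. Then
$$r\le2C_1V_n+\sqrt{2C_1W_n}.\tag{9}$$

By (3) and (4), $V_n=O_{\mathbb P}(n^{-1/2})$. For $W_n$, use the same two bounds, a union bound, and the inequality $n(\eta d+z/n)^2/d\ge n\eta^2d+2\eta z$ for $d,z>0$. They give
$$\mathbb P\big(nW_n>z+4\|f\|_\infty\big)\le2e^{-\eta z/(2\beta)}\sum_{j,x}e^{-\eta^2n|x-t_j|/(4\beta)}\le\frac{4(K+1)\,e^{-\eta z/(2\beta)}}{1-e^{-\eta^2/(4\beta)}}.$$
So $W_n=O_{\mathbb P}(1/n)$.

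Inequality (9) and the bounds on $\rho_H$ and $\rho_S$ hold a.s. for all large $n$, hence with probability tending to one. Therefore $r^2=O_{\mathbb P}(1/n)$, and (d) follows. ∎

## 7. Càdlàg functions: part (e)

Let $f\in D$ and assume (H1). Abbreviate $\hat f_n,y_n,e_n,\gamma_n$ to $u,y,e,\gamma$. Since $f$ is bounded, Lemma 2 gives $\|e\|_*=o(\sqrt\gamma)$.

We compare $u$ with two competitors: one adds a constant on an interval, and the other deletes a plateau. Versions of both moves appear in [1, Lemma A.3].

Adding the constant $\mu_I(y-u)$ to $u$ on an interval $I$ lowers $\|u-y\|^2$ by $|I|\,(\mu_I(y-u))^2$. It creates at most two new jumps, and none if $I$ is a plateau. Since $u$ is a minimizer over $S$,
$$\|y-u\|_*\le\sqrt{2\gamma},\qquad\text{and}\qquad u=\mu_Py\ \text{ on each plateau }P\text{ of }u.\tag{10}$$

**Lemma 3.** *We have $\ell(u)/\gamma\to\infty$.*

*Proof.* Suppose not. Then, along a subsequence, a shortest plateau $I$ of $u$ has length $O(\gamma)$ and its endpoints converge to a point $t\in[0,1]$. Put $I^-=I\cap[0,t)$ and $I^+=I\cap[t,1)$. We show that each nonempty part can be given to the neighbouring plateau at cost $o(\gamma)$.

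Consider those $n$ for which $I^+\ne\varnothing$. If there are any, then $t<1$, so for large $n$ the plateau $I$ has a right neighbour $P$. Let $b$ be the value of $u$ on $P$, and let $Q$ be the initial segment of $P$ of length $\min\{|P|,\sqrt\gamma\}$. Write
$$b-\mu_{I^+}y=(b-\mu_Qy)+(\mu_Qf-\mu_{I^+}f)+(\mu_Qe-\mu_{I^+}e).$$

- By (10), the first term is zero if $Q=P$. Otherwise its absolute value is at most $\sqrt2\,\gamma^{1/4}$.
- The second term tends to zero, because $Q$ and $I^+$ both shrink to $t$ from the right and $f$ has a right limit at $t$.
- Since $I$ is a shortest plateau and $|I|=O(\gamma)$, we have $|Q|\ge|I|\ge|I^+|$ for large $n$. So the third term has absolute value at most $2\|e\|_*/\sqrt{|I^+|}$.

It follows that
$$\sqrt{|I^+|}\,|b-\mu_{I^+}y|\le o(1)\sqrt{|I|}+2\|e\|_*=o(\sqrt\gamma).$$
Changing the constant value of $u$ on $I^+$ to $b$ raises $\|u-y\|^2$ by at most $|I^+|(b-\mu_{I^+}y)^2=o(\gamma)$.

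The same argument applies to $I^-$, using the left neighbour and the left limit of $f$ at $t$. Together these changes remove the plateau $I$. They save at least $\gamma$ in penalty and cost $o(\gamma)$ in squared error, contradicting the minimality of $u$. ∎

**Proof of (e).** Put $s=\min\{\ell(u)/3,\sqrt\gamma\}$. Then $s\to0$, and $s/\gamma\to\infty$ by Lemma 3. By (10),
$$\sup_{|R|\ge s}|\mu_R(u-f)|\le\frac{\sqrt{2\gamma}+\|e\|_*}{\sqrt s}\longrightarrow0,\tag{11}$$
where the supremum is over intervals $R$.

Fix $\varepsilon>0$ and $g\in S$ with $\|f-g\|_\infty\le\varepsilon$. Take $n$ so large that $s\le\ell(g)/4$. Each breakpoint $c$ of $g$ has at most one breakpoint of $u$ at distance $\le s$. Let $\lambda(c)$ be that breakpoint if it exists, and let $\lambda(c)=c$ otherwise. Extend $\lambda$ by linear interpolation. It fixes $0$ and $1$, and $L(\lambda)\to0$ by (5).

Let $x$ lie in the plateau $[c,c')$ of $g$, and let $\lambda(x)$ lie in the plateau $[p,p')$ of $u$. Then $p<\lambda(c')\le c'+s$. If $p$ were within distance $s$ of $c'$, it would equal $\lambda(c')$. Hence $p<c'-s$. In the same way, $p'>\lambda(c)$ gives $p'>c+s$.

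Both plateaus are longer than $s$, so their intersection $R$ is also longer than $s$. By (11), uniformly in $x$,
$$|u(\lambda(x))-g(x)|=|\mu_R(u-g)|\le\varepsilon+o(1).$$
Thus $\|u\circ\lambda-f\|_\infty\le2\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, $\rho_S(u,f)\to0$.

If $f$ is continuous, then $\|f-f\circ\lambda\|_\infty\to0$, because $\lambda$ moves no point by more than $s$. Hence
$$\|u-f\|_\infty\le\|u\circ\lambda-f\|_\infty+\|f-f\circ\lambda\|_\infty\le2\varepsilon+o(1),$$
which gives uniform convergence. This completes the proof of the theorem. ∎
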